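# One exchange lemma for truthful fair division of binary goods and money

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu, Lu and Tao proved that, for indivisible goods with binary values and one divisible good of common value, a water-filling mechanism is truthful, envy-free for mixed goods, leximin, and of maximum Nash welfare. We give a short proof that uses one elementary exchange lemma and no outside results. The same proof shows that the mechanism is group-strategyproof.

## 1. The theorem

There are agents $1,\dots,n$ and a finite set $G$ of indivisible goods. Agent $i$ privately *approves* a set $V_i\subseteq G$. There is also one divisible good, known to be worth $u\ge 0$ to everyone. We measure it by its value and call it *money*. Agent $i$ values a set $X\subseteq G$ together with money $y$ at
$$|X\cap V_i|+y.$$
As in [6], goods that nobody values are discarded. This includes the divisible good when $u=0$.

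An *assignment* $B=(B_1,\dots,B_n)$ consists of disjoint subsets of $G$. It is *clean* if $B_i\subseteq V_i$ for all $i$. Lower-case letters denote sizes, so $b_i=|B_i|$. An *allocation* $(B,q)$ is an assignment together with payments $q_i\ge0$ that sum to $u$. We write $t^+=\max(t,0)$, and $e_i$ for the $i$-th unit vector.

We use two orders on utility vectors. The *Nash order* compares the number of positive entries, and then their product. The *leximin order* sorts each vector increasingly and compares the results lexicographically. Allocations that are best in these orders are called *MNW* (maximum Nash welfare) and *leximin*.

An allocation is $\mathrm{EFM}_{\ge0}$ (envy-free for mixed goods [2, 6]) if, whenever $i$ envies $j$, agent $j$ holds none of the divisible good and the envy disappears on removing some good from $j$'s bundle. The weaker notion $\mathrm{EFM}_{>0}$ also allows $j$ to hold a divisible part that is worthless to $i$.

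**The mechanism** (Mechanism 1 of [6]). Given the reported approval sets:

1. Choose a clean assignment $A$ whose size vector $a$ is best in the Nash order and, subject to that, has $(a_1,\dots,a_n)$ lexicographically greatest. Break remaining ties in any fixed way.
2. Pay agent $i$ the amount $p_i=(h-a_i)^+$, where the level $h$ is chosen so that $\sum_i p_i=u$.

Step 1 is the rule $\mathrm{MNW}^{\mathrm{tie}}$ of Halpern et al. [5]. Step 2 is the closed form of the loop in [6], which pays the poorest agents at equal rates until the money runs out.

**Theorem 1.** *The mechanism has the following properties.*

* **(a)** *Its output is $\mathrm{EFM}_{\ge0}$, and hence $\mathrm{EFM}_{>0}$.*
* **(b)** *Its output is both leximin and MNW among all allocations.*
* **(c)** *It is group-strategyproof: no nonempty set of agents can misreport so that all its members strictly gain. In particular, it is truthful.*

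With (c) restricted to one agent, this is Theorem 4.1 of Li, Liu, Lu and Tao [6], the main positive result of their paper.

## 2. Previous proofs and what is new

The proof in [6] imports three results about indivisible goods:

* MNW allocations are envy-free up to one good (Caragiannis et al. [3]).
* $\mathrm{MNW}^{\mathrm{tie}}$ is truthful and leximin (Halpern et al. [5], who also prove that it is group-strategyproof).
* MNW allocations are Lorenz dominating for binary values (Babaioff, Ezra and Feige [1]).

It then adds the money through eight lemmas and propositions. These include an induction over the loop, a comparison of three water levels, a second Lorenz-dominance theorem, and an auxiliary algorithm that passes from partial sums to products.

For the same setting, Nishimura and Sumita [7] show that MNW and leximin allocations coincide and satisfy an "up to any good" strengthening of EFM. They use the structure theory of optimal allocations of indivisible goods, and their results do not concern incentives. Without money, Suksompong and Teh [8] prove group-strategyproofness for weighted agents by a direct graph argument. I know of no proof of the whole theorem other than the one in [6].

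The proof below needs none of the three imported results. It uses no Lorenz dominance and no comparison of water levels. Two observations make this possible.

1. **A side payment carries the exchange argument over to money.** A unit of value in goods may move towards an agent who has fewer goods but is richer overall. She can then afford a payment that makes the two agents simply swap utilities. This gives leximin and MNW together.
2. **A liar who receives money is a worst-off agent.** Leximin optimality therefore rules out a gain. A liar who receives no money is handled by the same exchange lemma that proves optimality.

The technique inside the lemma is not new. The graph comparing two assignments appears in [4, 5], and Suksompong and Teh [8] move goods along a path of it in both directions. Here the lemma is stated so that it serves both optimality and incentives, and it is proved in full.

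To my knowledge, group-strategyproofness in the presence of money is new, as is the extension to private values in $[0,1]$ in Section 4.

## 3. The proof

### 3.1 Consequences of the definitions

Both orders are invariant under permuting entries, and both have the following two properties.

* **(M)** Raising an entry is a strict improvement.
* **(T)** Moving an amount $\delta$ from $x_i$ to $x_j$, where $0<\delta\le x_i-x_j$, is a weak improvement. It is strict if $\delta<x_i-x_j$.

Property (M) is clear, and (T) is the Pigou–Dalton transfer principle. To check (T), note that $\delta=x_i-x_j$ swaps the two entries. For smaller $\delta$, both new entries exceed $x_j$. This settles the leximin order, and also the Nash order when $x_j=0$. When $x_j>0$, the product of the two entries grows by $\delta(x_i-x_j-\delta)>0$.

Let $(A,p)$ be the output, with utilities $w=a+p$. By (M), $A$ assigns every good that somebody approves. Step 2 gives
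$$w_i\ge h\ \text{ for all } i,\quad\text{with equality if } p_i>0. \tag{1}$$

We compare pairs of integers lexicographically. For $i\ne j$, Step 1 gives:
$$\text{if some clean assignment has sizes } a+e_i-e_j,\ \text{ then }\ (a_j,\,j)<(a_i+1,\,i). \tag{2}$$
Indeed, if $a_j>a_i+1$, that assignment beats $A$ by (T). If $a_j=a_i+1$ and $j>i$, it ties with $A$ and wins the tie-break.

### 3.2 The exchange lemma

To *return* a good means to hand it to its owner in $A$.

**Lemma.** *Let $B$ be a clean assignment such that $P=\{k: b_k>a_k\}$ is nonempty. By returning some goods to agents outside $P$, one can change the sizes of $B$ to $b-e_i+e_j$, where $i\in P$, $j\notin P$, and*
$$(b_j+1,\,j)<(b_i,\,i). \tag{3}$$

*Proof.* Every good assigned in $B$ is approved, so it is also assigned in $A$. For each such good, draw an arc from its owner in $B$ to its owner in $A$, allowing loops. Agent $k$ has out-degree $b_k$ and in-degree at most $a_k$.

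Start at an agent of $P$ and follow unused arcs until stuck, say at $j$. The starting agent has more outgoing than incoming arcs, so $j$ is a different agent. Hence $j$ has more incoming than outgoing arcs, which gives $b_j<a_j$ and $j\notin P$. Keep only the part of the walk from its last visit to $P$ onwards, and let $i$ be the first agent of that part.

The remaining arcs represent distinct goods. Moving these goods forwards in $B$ returns them to agents outside $P$ and gives sizes $b-e_i+e_j$. Moving them backwards in $A$ gives a clean assignment with sizes $a+e_i-e_j$. So by (2),
$$(b_j+1,\,j)\le(a_j,\,j)<(a_i+1,\,i)\le(b_i,\,i).\qquad\square$$

### 3.3 Proof of (a): fairness

Fix $i\ne j$. If $p_j>0$, then by (1) agent $i$ values $j$'s bundle at most $w_j=h\le w_i$, so she does not envy $j$.

It remains to show that
$$|(A_j\setminus\{g\})\cap V_i|\le a_i\quad\text{for all } g\in A_j. \tag{4}$$
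This is trivial if $i$ approves nothing in $A_j$. Otherwise we can cleanly move one good from $j$ to $i$, and (2) gives $a_j-1\le a_i$. $\square$

### 3.4 Proof of (b): optimality

Let $(B,q)$ be any allocation. Dropping goods that their holders do not approve changes no utility, so assume that $B$ is clean. We transform $(B,q)$ into $(A,p)$ by steps that never worsen the current utility vector $z=b+q$ in either order.

*First the goods.* While $b_k>a_k$ for some $k$, make the exchange given by the lemma, and let $j$ pay $i$ the amount
$$t=(z_j+1-z_i)^+,$$
computed before the exchange. She can afford it: (3) gives $b_j+1\le b_i$, so $z_j+1-z_i\le q_j$.

If $t=0$, one unit of utility moves from $i$ to $j$ as in (T). If $t>0$, the two agents swap utilities. Each round keeps $B$ clean and increases the number of goods held by their owner in $A$, so we eventually reach $b_k\le a_k$ for all $k$. Now replace $B$ by $A$, which lowers no utility.

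*Then the money.* While $q\ne p$, choose $i,j$ with $q_i>p_i$ and $q_j<p_j$. Move $\delta=\min(q_i-p_i,\ p_j-q_j)$ from $i$ to $j$. Since $p_j>0$, (1) gives
$$z_i-\delta\ge w_i\ge h=w_j>z_j,$$
so (T) applies. Each round makes one more entry of $q$ agree with $p$, so we reach $(A,p)$. $\square$

### 3.5 Proof of (c): incentives

Let $(A,p)$ be the output under the true sets $V_k$. Suppose that a nonempty coalition $S$ changes its reports, and the output becomes $(A',p')$, with level $h'$. Put $B_k=A'_k\cap V_k$, so that the new true utilities are $z_k=b_k+p'_k$. Suppose for contradiction that $z_k>w_k$ for all $k\in S$.

Every agent $k\notin S$ reports truthfully, so $B_k=A'_k$, and $z_k\ge h'$ by (1).

*Case 1: some $i\in S$ has $p'_i>0$.* Then $z_i\le a'_i+p'_i=h'$. So the minimum of $z$ is attained at some $k\in S$, and
$$\min z=z_k>w_k\ge\min w.$$
This contradicts the leximin optimality in (b).

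*Case 2: $p'_k=0$ for all $k\in S$.* Then $b_k=z_k>w_k\ge a_k$ for all $k\in S$. So the lemma applies to $B$, with $S\subseteq P$.

Since $B_k\subseteq A'_k$ for all $k$, we can make the lemma's moves in $A'$. Every recipient lies outside $P$, so she reports truthfully, and she approves what is returned to her. The result is therefore clean for the reported sets, and it has sizes $a'-e_i+e_j$. Apply (2) to $A'$ and the reported sets, with the roles of $i$ and $j$ exchanged. As $j\notin S$, we get
$$(b_i,\,i)\le(a'_i,\,i)<(a'_j+1,\,j)=(b_j+1,\,j).$$
This contradicts (3), and completes the proof of Theorem 1. $\blacksquare$

## 4. A consequence: private values for the divisible good

This section is not needed for Theorem 1. It combines two further theorems of [6] into one sharp statement.

Let agent $i$ now have a private value $\theta_i\in[0,L]$ for the divisible good. She values a set $X$ and a fraction $y$ of the divisible good at $|X\cap V_i|+\theta_i y$. As in [6], a mechanism must fully allocate every good that somebody values.

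**Corollary 2.** *If $L\le1$, there is a truthful $\mathrm{EFM}_{\ge0}$ mechanism. If $L>1$, there is no truthful $\mathrm{EFM}_{>0}$ mechanism, even for two agents and one indivisible good.*

The first part extends Theorem 5.4 of [6], which treats $\theta_i\in\{0,1\}$. The second part is their impossibility result, Theorem 3.1. We give their argument, condensed to three fixed profiles.

*Proof.* Let $L\le1$. Run the mechanism with $u=1$, ignoring the reported $\theta_i$. Agent $i$'s value for $(X,y)$ is
$$(1-\theta_i)\,|X\cap V_i|+\theta_i\,\bigl(|X\cap V_i|+y\bigr).$$
Step 1 does not depend on $u$. So reporting truthfully maximizes both terms, by Theorem 1 with $u=0$ and with $u=1$.

For fairness, (4) covers the case $p_j=0$. If $p_j>0$, then $a_j<h\le a_i+p_i\le a_i+1$, so $a_j\le a_i$. Together with (a), this shows that $i$ weakly prefers her own bundle in both terms. Discarding the divisible good when everyone reports value $0$ for it preserves (4), costs a truthful agent nothing, and cannot help a liar.

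Now let $L>1$. Take two agents who both approve a single indivisible good and have $1<\theta_1<\theta_2$. An agent with none of the divisible good would envy the other, who has all of it. So in an $\mathrm{EFM}_{>0}$ allocation both have a positive share, and neither envies the other.

Let the holder of the indivisible good receive the fraction $(1-d)/2$, and the other agent $(1+d)/2$. Absence of envy says that
$$\theta_{\text{holder}}\,d\le1\le\theta_{\text{other}}\,d.$$
Hence agent 1 is the holder, and $1/\theta_2\le d\le1/\theta_1$.

Fix $1<t_1<t_2<t_3<t_4\le L$, and let the true values be $(t_1,t_4)$. Agent 1 prefers smaller $d$ and can force $d\le1/t_3$ by reporting $t_3$. Agent 2 prefers larger $d$ and can force $d\ge1/t_2$ by reporting $t_2$. Truthfulness therefore requires $1/t_2\le d\le1/t_3$ at the true values, which is impossible. $\square$
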